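\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\init}{\textnormal{in}}
\newcommand{\R}{\mathbb R}
\newcommand{\Sch}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\jp}[1]{\langle #1\rangle}

\title[Homoenergetic solutions of the Landau equation]{The Landau equation: A short existence proof for homoenergetic solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Caja-Lopez, Gualdani and Nota showed that the inhomogeneous Landau equation has smooth homoenergetic solutions, for large data and every exponent $\gamma\ge-3$, as long as the underlying affine flow does not degenerate. We give a simpler proof of their theorem. Hardy's inequality and an elementary moment estimate bound the coefficients of the equation by a polynomial. A single weighted $L^2$ estimate then controls derivatives of every order. The argument needs no $\eps$-Poincar\'e inequality, Moser iteration or local existence theorem for the Landau equation, and it includes the construction of the solution.
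\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

In a plasma dominated by grazing collisions, the density $f(t,x,v)\ge0$ of particles with position $x\in\R^3$ and velocity $v\in\R^3$ is governed by the Landau equation
\begin{equation}\label{eq:L}
\partial_tf+v\cdot\nabla_xf=Q(f).
\end{equation}
With derivatives and convolutions taken in $v$, the collision operator reads
\begin{equation}\label{eq:Q}
Q(f)=\dv\big((\Phi*f)\nabla f-(\Phi*\nabla f)f\big),\qquad
\Phi(z)=|z|^\gamma\,\Pi(z),\qquad \Pi(z)=|z|^2\Id-z\otimes z.
\end{equation}
We allow any $\gamma\ge-3$. The endpoint $\gamma=-3$ is the Coulomb case.

Global smooth solutions of \eqref{eq:L} are available near equilibrium \cite{Guo} and, for suitable $\gamma$, near vacuum \cite{Luk}, whereas singularities can form for very hard potentials \cite{BCGJVY}. For large data independent of $x$, hard potentials were treated by Desvillettes and Villani \cite{DV}. The Coulomb case was settled by Guillen and Silvestre \cite{GS}, who discovered that collisions decrease the Fisher information. Recently, Caja-Lopez, Gualdani and Nota \cite{CGN} obtained a family of large inhomogeneous solutions. The purpose of this note is to give a simpler proof of their existence result, \cite[Theorem 1.1]{CGN}.

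\begin{theorem}[Global existence]\label{thm:main}
Fix $\gamma\ge-3$, $T>0$ and a matrix $L_0\in\R^{3\times3}$ such that
\begin{equation}\label{eq:det}
\det(\Id+tL_0)>0\qquad\text{for all }t\in[0,T].
\end{equation}
For every smooth, rapidly decaying $g_\init\ge0$ on $\R^3$, equation \eqref{eq:L} has a nonnegative classical solution with $f(0,x,v)=g_\init(v-L_0x)$ and
\[
f\in\mathcal C^\infty([0,T]\times\R^6)\cap L^\infty_{t,x}(L^p_v)\qquad\text{for all }1\le p\le\infty.
\]
\end{theorem}

We comment on the statement and on its proof.

\textbf{Initial data.} By smooth and rapidly decaying we mean that $g_\init$ belongs to the Schwartz class $\Sch$. Neither $g_\init$ nor $L_0$ has to be small, and $g_\init$ may vanish on open sets.

\textbf{The proof.} An affine change of variables reduces \eqref{eq:L} to a homogeneous equation with a linear drift. We regularize that equation and prove the following bounds, uniformly in the regularization.
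\begin{enumerate}
\item The energy and the entropy are bounded. If $\gamma\le0$, so is the Fisher information. Its only role is to control, through Hardy's inequality, convolutions with $|z|^{-2}$, which is the worst singularity of $\nabla\Phi$.
\item All moments are bounded. The coefficients of the equation and the inverse of the diffusion matrix grow at most polynomially.
\item All weighted Sobolev norms are bounded.
\end{enumerate}
The point of the last step is that, once all moments are known, any polynomial weight can be removed by interpolation. The drift, the growth of the kernel and the degeneracy of the diffusion only produce such weights. Hence one energy estimate serves for every $\gamma$ and every order of differentiation, and no preliminary $L^\infty$ bound is needed.

\textbf{Comparison with the original argument.} In \cite{CGN}, moments are propagated by the entropy dissipation estimates of \cite{CDH} when $\gamma\le0$, and by a Povzner inequality, with an extra bootstrap for $\gamma>2$, when $\gamma>0$. The Fisher information is then combined with the $\eps$-Poincar\'e inequality of \cite{ABDL} to obtain $L^p$ estimates for soft potentials, with a separate argument for hard ones. A Moser iteration gives an a priori $L^\infty$ bound, and higher regularity is left to the standard theory.

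Here the moment estimates are replaced by Lemma \ref{lem:moments}, and everything from the $\eps$-Poincar\'e inequality onwards by Proposition \ref{prop:sobolev}. Both proofs rest on the Guillen--Silvestre inequality, which we prove in the appendix. We quote only textbook facts: the theory of linear parabolic equations with smooth bounded coefficients, the inequalities of Hardy and Sobolev, and Bochner's formula and the spectrum of the Laplacian on $\mathbb S^2$.

The longer route has its own merit, since the $L^\infty$ bound of \cite{CGN} requires only finitely many moments. Like \cite[Theorem 1.1]{CGN}, Theorem \ref{thm:main} makes no assertion about uniqueness. We do not revisit the separate implosion result of \cite{CGN}, which comes from an explicit rescaling of a homogeneous solution.

\textbf{Related work.} Homoenergetic flows go back to Truesdell \cite{Truesdell} and Galkin \cite{Galkin}, and were developed for the Boltzmann equation in \cite{Cercignani,JNV}. We take from \cite{CGN} the reduction in the Landau case and the observation that the drift increases the Fisher information at most exponentially.

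Several other ingredients have precedents in the homogeneous theory. Smoothing the kernel and adding viscosity is a classical device \cite{AB,DGGL}. The ellipticity argument is a crude form of those in \cite{DV,Silvestre}. Bowman and Ji \cite{BJ} derive moment bounds from the Fisher information for an isotropic model, and Xu \cite{Xu} combines the Fisher information with Hardy's inequality to bound a Coulomb potential. Interpolating Sobolev norms against moments is familiar from \cite{DV,TV}; the account in \cite{Villani} is close in spirit to our third step. Our contribution is to arrange these tools into a short proof that covers the drift and all $\gamma\ge-3$.

\textbf{Structure of the paper.} Section \ref{sec:flow} contains the reduction and the regularized problem. In Section \ref{sec:existence} we prove the uniform bounds and Theorem \ref{thm:main}. Appendix \ref{sec:GS} is devoted to the Guillen--Silvestre inequality.

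\textbf{Notation.} We set $\jp w=(1+|w|^2)^{1/2}$, $\gamma_+=\max(\gamma,0)$ and $q=2+\gamma_+$. A star denotes evaluation at $w_*$, and $z=w-w_*$ in integrals over $w_*$. The space $\mathcal C_b^\infty$ consists of smooth functions that are bounded together with each of their derivatives. We write $|\nabla^ku|^2=\sum_{|\beta|=k}|\partial^\beta u|^2$ and
\[
\|u\|_m=\|\jp w^mu\|_{L^2},\qquad M_s(h)=\int\jp w^sh\,dw,\qquad I(h)=\int h|\nabla\log h|^2\,dw.
\]
With $\ell=\log h$, the derivative of the Fisher information $I$ in the direction $\eta$ is
\begin{equation}\label{eq:Iprime}
\langle I'(h),\eta\rangle=\int\big(2\nabla\ell\cdot\nabla\eta-|\nabla\ell|^2\eta\big)=-\int\big(2\Delta\ell+|\nabla\ell|^2\big)\eta.
\end{equation}

\section{The homoenergetic flow and its regularization}\label{sec:flow}

We may assume $g_\init\not\equiv0$. By \eqref{eq:det}, the functions
\[
L(t)=L_0(\Id+tL_0)^{-1},\qquad \rho(t)=\frac{\int g_\init}{\det(\Id+tL_0)}>0
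\]
are smooth on $[0,T]$. They satisfy $L'=-L^2$ and $\rho'=-\rho\operatorname{tr}L$. We look for a solution of the form
\begin{equation}\label{eq:ansatz}
f(t,x,v)=\rho(t)\,h(t,w),\qquad w=v-L(t)x.
\end{equation}
Since $(\partial_t+v\cdot\nabla_x)w=-Lw$ and $Q$ is quadratic and translation invariant, $f$ solves \eqref{eq:L} with the required datum provided that
\begin{equation}\label{eq:h}
\partial_th=\rho\,Q(h)+\dv(Lw\,h),\qquad h(0)=h_\init:=g_\init/\rho(0).
\end{equation}
Note that $h_\init$ is a probability density.

For $0<\eps\le1$ we replace the kernel and the drift by
\[
\Phi_\eps(z)=\alpha_\eps(|z|)\,\Pi(z),\qquad
\alpha_\eps(r)=\frac{(\eps+r^2)^{\gamma/2}}{(1+\eps r^2)^{(\gamma+2)/2}},\qquad
V_\eps(t,w)=\frac{L(t)w}{\jp{\eps w}}.
\]
Both $\Phi_\eps$ and $V_\eps$ belong to $\mathcal C_b^\infty$. Uniformly in $\eps$, we have $|V_\eps|\le C|w|$ and $|\nabla^jV_\eps|\le C_j$ for $j\ge1$. The kernel has the following uniform properties.

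\begin{lemma}[The kernel]\label{lem:kernel}
Let $0<\eps\le1$.
\begin{enumerate}
\item[(a)] For all $r>0$, $\min(\gamma,-2)\le r\alpha_\eps'(r)/\alpha_\eps(r)\le\gamma_+$.
\item[(b)] If $0<\delta\le1$ and $r\ge\delta$, then $\alpha_\eps(r)\ge\frac12\delta^{3+\gamma_+}r^{-3}$.
\item[(c)] $|\Phi_\eps(z)|+|\nabla\Phi_\eps(z)|\le C\jp z^q+C\,\mathbf 1_{\gamma\le0}\,|z|^{-2}$, where $C$ depends only on $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\theta_1=r^2/(\eps+r^2)$ and $\theta_2=r^2/(\eps^{-1}+r^2)$, so that $0\le\theta_2\le\theta_1\le1$. Then $r\alpha_\eps'/\alpha_\eps=\gamma(\theta_1-\theta_2)-2\theta_2$ is a convex combination of $\gamma$, $-2$ and $0$, which gives (a). Thus $r^3\alpha_\eps$ is nondecreasing and $r^{-\gamma_+}\alpha_\eps$ is nonincreasing. Since $\frac12\le\alpha_\eps(1)\le1$, we obtain (b).

By (a), the left side of (c) is at most $C(r+r^2)\alpha_\eps(r)$ with $r=|z|$. For $\gamma\le0$ the same monotonicity gives $\alpha_\eps\le\max(1,r^{-3})$. For $\gamma>0$ the definition gives $\alpha_\eps\le(1+r^2)^{\gamma/2}$.
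\end{proof}

Let $\mu=e^{-\jp w}$. We call a function of $w$, or of $(t,w)$, \emph{admissible} if it equals $\mu U$ with $U\in\mathcal C_b^\infty$ and $\inf U>0$. Such a function decays exponentially with all its derivatives, and all derivatives of positive order of its logarithm are bounded. This justifies the integrations by parts and the differentiations under the integral sign below.

Fix a cutoff $0\le\chi\in\mathcal C_c^\infty$ equal to $1$ near the origin, and let $h_\init^\eps$ be $\chi(\eps w)h_\init+\eps\mu$ divided by its integral. These data are admissible, form a bounded set in $\Sch$, and converge to $h_\init$ as $\eps\to0$. Writing $Q_\eps$ for the operator \eqref{eq:Q} with kernel $\Phi_\eps$, we consider
\begin{equation}\label{eq:heps}
\partial_th=\rho\,Q_\eps(h)+\dv(V_\eps h)+\eps\Delta h,\qquad h(0)=h_\init^\eps.
\end{equation}

To solve it we use two standard facts \cite[Chapter IV, Theorem 5.1, and Chapter I, \S2]{LSU}. Let $\mathcal L=a:\nabla^2+b\cdot\nabla+c$ have coefficients in $\mathcal C_b^\infty([0,T]\times\R^3)$, with $a\ge\eps\Id$. Then $\partial_tU=\mathcal LU$ has a solution in $\mathcal C_b^\infty$ for every datum in $\mathcal C_b^\infty$. Moreover, the maximum principle holds: if $W\in\mathcal C_b^\infty$ satisfies $\partial_tW\le\mathcal LW$ and $W(0)\le0$, then $W\le0$.

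\begin{lemma}[Approximate solutions]\label{lem:approx}
Problem \eqref{eq:heps} has an admissible solution $h^\eps$ on $[0,T]$, and $\int h^\eps\,dw=1$.
\end{lemma}

\begin{proof}
In this proof constants may depend on $\eps$. Start from $h_0(t)=h_\init^\eps$. Given an admissible $h_n$ of unit mass, consider the linear problem
\[
\partial_th_{n+1}=\rho\dv\big((\Phi_\eps*h_n)\nabla h_{n+1}-(\Phi_\eps*\nabla h_n)h_{n+1}\big)+\dv(V_\eps h_{n+1})+\eps\Delta h_{n+1}
\]
with datum $h^\eps_\init$. For $U_{n+1}=h_{n+1}/\mu$ it takes the form $\partial_tU_{n+1}=\mathcal L_nU_{n+1}$, with $\mathcal L_n=a_n:\nabla^2+b_n\cdot\nabla+c_n$ as above. Derivatives can be placed on $\Phi_\eps$, so every $w$-derivative of the coefficients is bounded uniformly in $n$. The coefficients of $\mathcal L_n-\mathcal L_{n-1}$ are bounded by $C\|h_n-h_{n-1}\|_{L^1}$.

There is a solution $U_{n+1}\in\mathcal C_b^\infty$, and $U_{n+1}\ge e^{-Ct}\inf U_0$ by the maximum principle. Hence $h_{n+1}$ is admissible, and its mass is $1$ because the equation is in divergence form. The function $W=\sum_{j\le k}|\nabla^jU_{n+1}|^2$ satisfies
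\[
\partial_tW-a_n:\nabla^2W-b_n\cdot\nabla W\le-2\eps|\nabla^{k+1}U_{n+1}|^2+C_kW^{1/2}|\nabla^{k+1}U_{n+1}|+C_kW\le C_k'W.
\]
Therefore each $\nabla^kU_n$ is bounded uniformly in $n$. The difference $D_n=U_{n+1}-U_n$ vanishes at $t=0$ and solves $\partial_tD_n=\mathcal L_nD_n+(\mathcal L_n-\mathcal L_{n-1})U_n$. The maximum principle gives
\[
\|D_n(t)\|_{L^\infty}\le C\int_0^t\|D_{n-1}(\tau)\|_{L^\infty}\,d\tau,
\]
so $\|D_n\|_{L^\infty}\le C(CT)^n/n!$. Thus $U_n$ converges uniformly and, by interpolation, so do all its $w$-derivatives. The limit $U$ has a positive lower bound, and $h^\eps=\mu U$ has unit mass and solves \eqref{eq:heps}. Differentiating the equation shows that $U\in\mathcal C_b^\infty$ in $t$ as well.
\end{proof}

\section{Existence for the homoenergetic flow}\label{sec:existence}

Until the final proof we write $h,\alpha,V$ for $h^\eps,\alpha_\eps,V_\eps$. Constants may depend on $\gamma,T,L_0,g_\init$ and on indices such as $s,k,m$, but never on $\eps\in(0,1]$ or $t\in[0,T]$.

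\subsection{A priori bounds and Fisher information}

Exchanging $w$ and $w_*$ gives the usual weak formulation
\begin{equation}\label{eq:weak}
\int Q_\eps(h)\varphi=-\frac12\iint(\nabla\varphi-\nabla\varphi_*)\cdot\Phi_\eps(z)\,(\nabla_w-\nabla_{w_*})(hh_*)\,dw\,dw_*.
\end{equation}

\begin{lemma}[Energy, entropy and Fisher information]\label{lem:basic}
We have $M_2(h)\le C$ and $\int h\log_+h\le C$. If $\gamma\le0$, then also $I(h)\le C$.
\end{lemma}

\begin{proof}
The right side of \eqref{eq:weak} vanishes for $\varphi=\jp w^2$, since $\Pi(z)z=0$. It is nonpositive for $\varphi=\ell=\log h$, since $\Phi_\eps\ge0$. Consequently
\[
\frac d{dt}M_2\le CM_2,\qquad \frac d{dt}\int h\log h\le\int h\dv V\le C.
\]
The first two bounds follow, because $-h\log h\le h\jp w^2+e^{-\jp w^2}$.

Now let $\gamma\le0$. Then $r|\alpha'|\le3\alpha$ by Lemma \ref{lem:kernel}(a), so $\langle I'(h),Q_\eps(h)\rangle\le0$ by Proposition \ref{prop:GS}. From \eqref{eq:Iprime} and integration by parts,
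\begin{align*}
\langle I'(h),\Delta h\rangle&=-2\sum_{i,j}\int h\,(\partial_{ij}\ell)^2\le0,\\
\langle I'(h),\dv(Vh)\rangle&=2\sum_{i,j}\int h\,\partial_iV_j\,\partial_i\ell\,\partial_j\ell+2\int h\,\nabla\ell\cdot\nabla\dv V\le C(1+I(h)).
\end{align*}
By Gr\"onwall's inequality, it remains to bound $I(u)$ for $u=h_\init^\eps$. We use Glaeser's classical argument. Let $K(w)=\sup_{B_1(w)}(u+|\nabla^2u|)$. Since $u>0$, Taylor's formula gives $0\le u-\tau|\nabla u|+C\tau^2K$ for $0\le\tau\le1$. The choice $\tau=\sqrt{u/K}$ yields $|\nabla u|^2/u\le CK$, and $\int K$ is bounded by a Schwartz seminorm of $u$.
\end{proof}

\begin{lemma}[Moments and coefficients]\label{lem:moments}
We have $M_s(h)\le C$ for every $s\ge0$, and
\begin{equation}\label{eq:coef}
\big(|\Phi_\eps|+|\nabla\Phi_\eps|\big)*h\le C\jp w^q.
\end{equation}
\end{lemma}

\begin{proof}
Hardy's inequality for $\sqrt h$, centered at $w$, states that
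\[
\int\frac{h_*}{|w-w_*|^2}\,dw_*\le4\int|\nabla\sqrt h|^2=I(h).
\]
By Lemmas \ref{lem:kernel}(c) and \ref{lem:basic}, the bound \eqref{eq:coef} therefore holds as soon as $M_q\le C$. In particular, it is already proved for $\gamma\le0$, where $q=2$.

Take $s\ge4$ and $\varphi=\jp w^s$, and abbreviate $a=\jp w$, $a_*=\jp{w_*}$. We integrate by parts in \eqref{eq:weak}, using $\dv\Phi_\eps=-2\alpha z$, and then restrict to $a_*\le a$ by symmetry. This gives
\[
\int Q_\eps(h)\varphi=\int h\,J\,dw,\qquad J(w)=\int_{a_*\le a}\alpha(|z|)\,G\,h_*\,dw_*,
\]
where
\[
G=\Pi(z):(\nabla^2\varphi+\nabla^2\varphi_*)-4z\cdot(\nabla\varphi-\nabla\varphi_*).
\]
The drift and the viscosity contribute at most $CM_s$ to $\frac d{dt}M_s$, so it suffices to show that $J\le Ca^s$. By the mean value theorem,
\begin{equation}\label{eq:G1}
|G|\le C|z|^2a^{s-2}\qquad\text{when }a_*\le a.
\end{equation}

\emph{Case $\gamma\le0$.} By \eqref{eq:G1} and \eqref{eq:coef}, $J\le Ca^{s-2}\,|\Phi_\eps|*h\le Ca^s$.

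\emph{Case $\gamma>0$.} A direct computation gives
\[
\Pi(z):\nabla^2\varphi-4z\cdot\nabla\varphi=sa^{s-2}\Big(2a_*^2-2a^2+(s-2)\frac{|w\times w_*|^2}{a^2}\Big)\le sa^{s-2}(sa_*^2-2a^2).
\]
Adding the same inequality with $w$ and $w_*$ exchanged, we find $G\le2sa^{s-2}(sa_*^2-a^2)$ for $a_*\le a$. Hence $G\le-4a^s$ on the set $E=\{w_*:\ 2s\,a_*^2\le a^2\}$.

By Lemma \ref{lem:kernel}(a), the function $\kappa(r)=r^2\alpha(r)$ is nondecreasing and $\kappa(4r)\le4^q\kappa(r)$. We have $|z|\le2a$ whenever $a_*\le a$, and $|z|\ge a-a_*\ge a/2$ on $E$. Thus
\[
\alpha G\le-a^{s-2}\kappa(a/2)\quad\text{on }E,\qquad
\alpha G\le Ca^{s-2}\kappa(a/2)\quad\text{on }\{a_*\le a\},
\]
the second bound coming from \eqref{eq:G1}. By Chebyshev's inequality, the complement of $E$ carries mass at most $2sM_2/a^2$. Therefore
\[
J\le a^{s-2}\kappa(a/2)\Big(\frac C{a^2}-1\Big).
\]
The right side is negative for $a^2>C$ and bounded otherwise, so $J\le C$.
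\end{proof}

\begin{lemma}[Ellipticity]\label{lem:elliptic}
There is $\lambda>0$ such that $\Phi_\eps*h\ge\lambda\jp w^{-3}\Id$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:basic}, there is $R\ge1$ such that $\int_{B_R}h\ge\frac34$. The same lemma gives $\int_Eh\le\Lambda|E|+C/\log\Lambda$ for every measurable $E$ and every $\Lambda>1$. So there is $\delta\in(0,1]$ such that, for any line, the points of $B_R$ within distance $\delta$ of it carry mass at most $\frac14$.

For a unit vector $\xi$ we have $\Pi(z)\xi\cdot\xi=|z\times\xi|^2$, which is the squared distance from $w_*$ to the line $w+\R\xi$. Hence $\delta\le|z\times\xi|\le|z|\le R+|w|$ on a set of $w_*$ of mass at least $\frac12$. Lemma \ref{lem:kernel}(b) now gives $(\Phi_\eps*h)\xi\cdot\xi\ge\frac14\delta^{5+\gamma_+}(R+|w|)^{-3}$.
\end{proof}

\subsection{Smooth solutions on the whole time interval}

We write \eqref{eq:heps} as
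\[
\partial_th=\dv(A\nabla h-Bh),\qquad A=\rho\,\Phi_\eps*h+\eps\Id,\qquad B=\rho\,(\dv\Phi_\eps)*h-V.
\]
The last two lemmas show that
\begin{equation}\label{eq:A}
C^{-1}\jp w^{-3}\Id\le A\le C\jp w^q\Id.
\end{equation}

\begin{proposition}\label{prop:sobolev}
For all integers $k,m\ge0$ we have $\sup_{0\le t\le T}\|\nabla^kh\|_m\le C$.
\end{proposition}

\begin{proof}
Fix $k\ge0$ and assume the result for all orders below $k$ and all weights; for $k=0$ nothing is assumed. Set
\[
Y(t)=1+\|\nabla^{k+1}h\|_{L^2}.
\]
We show that the energy estimate of order $k$ has dissipation of size $Y^2$ and errors of size $Y^{9/5}$.

\emph{Step 1: weights.} We claim that
\begin{equation}\label{eq:interp}
\|\nabla^jh\|_m\le CY^{3/5}\qquad\text{for all }j\le k\text{ and all }m.
\end{equation}
Only $j=k$ needs a proof. If $k=0$, the inequalities of H\"older and Sobolev and Lemma \ref{lem:moments} give
\[
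\|h\|_m^2\le M_{5m/2}^{4/5}\,\|h\|_{L^6}^{6/5}\le CY^{6/5}.
\]
If $k\ge1$ and $u$ is a derivative of $h$ of order $k-1$, the induction hypothesis gives
\[
\|\partial_iu\|_m^2=-\int\jp w^{2m}u\,\partial_i^2u+\frac12\int u^2\,\partial_i^2\jp w^{2m}\le\|u\|_{2m}\,Y+C\|u\|_m^2\le CY.
\]

\emph{Step 2: the commutator.} Let $u=\partial^\beta h$ with $|\beta|=k$. Then
\[
\partial_tu=\dv(A\nabla u+\mathcal R),\qquad \mathcal R=\partial^\beta(A\nabla h-Bh)-A\nabla u.
\]
Expand $\mathcal R$ by the Leibniz rule, and in each convolution keep exactly one derivative on the kernel. This yields
\[
|\mathcal R|\le C\sum_{i=0}^k\big(|\nabla\Phi_\eps|*|\nabla^ih|\big)\,|\nabla^{k-i}h|+C\jp w\sum_{j=0}^k|\nabla^jh|.
\]
By \eqref{eq:coef} and \eqref{eq:interp}, the term $i=0$ and the last sum are $O(Y^{3/5})$ in every norm $\|\cdot\|_m$.

Let $1\le i\le k$. By Lemma \ref{lem:kernel}(c), $|\nabla\Phi_\eps|$ is at most $C\jp z^q$ plus $C|z|^{-2}\mathbf 1_{|z|<1}$, and the latter function is in $L^{4/3}$. H\"older's inequality, the bound $\|\phi\|_{L^4}\le C\|\phi\|_{L^2}^{1/4}\|\nabla\phi\|_{L^2}^{3/4}$ and \eqref{eq:interp} give
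\[
|\nabla\Phi_\eps|*|\nabla^ih|\le C\jp w^q\|\nabla^ih\|_{q+2}+C\|\nabla^ih\|_{L^4}\le C\jp w^qY^{3/5}+CY^{\frac3{20}+\frac34}.
\]
The other factor $\nabla^{k-i}h$ is bounded in every weighted norm by the induction hypothesis. Altogether,
\begin{equation}\label{eq:R}
\|\mathcal R\|_m\le CY^{9/10}\qquad\text{for all }m.
\end{equation}

\emph{Step 3: the energy estimate.} It is enough to consider $m\ge2$. With $\omega=\jp w^{2m}$, Young's inequality and \eqref{eq:A} give
\begin{align*}
\frac12\frac d{dt}\|u\|_m^2&=-\int(A\nabla u+\mathcal R)\cdot(\omega\nabla u+u\nabla\omega)\\
&\le-\frac12\int\omega\,A\nabla u\cdot\nabla u+\int\Big(u^2\,\frac{A\nabla\omega\cdot\nabla\omega}{\omega}+\omega\,A^{-1}\mathcal R\cdot\mathcal R+|u|\,|\mathcal R|\,|\nabla\omega|\Big)\\
&\le-C^{-1}\|\nabla u\|_{L^2}^2+C\|u\|_{m+q}^2+C\|\mathcal R\|_{m+q}^2.
\end{align*}
Summing over $|\beta|=k$ and inserting \eqref{eq:interp} and \eqref{eq:R}, we obtain
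\[
\frac d{dt}\|\nabla^kh\|_m^2\le-C^{-1}(Y-1)^2+CY^{9/5}\le C'.
\]
The initial data are bounded in $\Sch$, so integration in time completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:sobolev} and Sobolev embedding, the functions $h^\eps(t)$ lie in a fixed bounded subset of $\Sch$. The kernels $\Phi_\eps$ and $\Phi$ are dominated by $C(\jp z^q+|z|^{-2})$. Convolution with any of them therefore sends a Schwartz function to a smooth function whose derivatives are all $O(\jp w^q)$. It follows that $Q_\eps$ and $Q$ are quadratic maps arising from continuous bilinear maps $\Sch\times\Sch\to\Sch$, with bounds independent of $\eps$. In particular $\partial_th^\eps$ is bounded in $\Sch$.

Bounded subsets of $\Sch$ are relatively compact. By the Arzel\`a--Ascoli theorem, $h^\eps$ converges in $\mathcal C([0,T];\Sch)$, along a sequence $\eps\to0$, to some $h\ge0$. Since $\Phi_\eps\to\Phi$ away from the origin and $V_\eps\to Lw$ in $\mathcal C^1_{\rm loc}$, dominated convergence gives
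\[
h(t)=h_\init+\int_0^t\big(\rho\,Q(h)+\dv(Lw\,h)\big)\,d\tau.
\]
If $h\in\mathcal C^j([0,T];\Sch)$, then so is the integrand. By induction $h\in\mathcal C^\infty([0,T];\Sch)$, and $h$ solves \eqref{eq:h}. The function $f$ defined by \eqref{eq:ansatz} is thus a nonnegative solution of \eqref{eq:L} in $\mathcal C^\infty([0,T]\times\R^6)$ with the prescribed datum. Finally, $\|f(t,x,\cdot)\|_{L^p}=\rho(t)\|h(t)\|_{L^p}$ is bounded in $(t,x)$ for every $1\le p\le\infty$.
\end{proof}

\appendix

\section{Dissipation of the Fisher information}\label{sec:GS}

The following is a special case of \cite[Theorem 1.1]{GS}, and nothing in this appendix is new. The proof is that of Guillen and Silvestre, written in polar coordinates. We double the variables through the first variation, as in \cite{Xu}, and treat the sphere as in Ji's work \cite{Ji}.

\begin{proposition}[Guillen--Silvestre]\label{prop:GS}
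If $h$ is admissible and $r|\alpha_\eps'(r)|\le3\alpha_\eps(r)$ for all $r>0$, then $\langle I'(h),Q_\eps(h)\rangle\le0$.
\end{proposition}

\begin{proof}
On $\R^6$ define
\[
F=hh_*,\qquad u=\log F,\qquad H=(\nabla_w-\nabla_{w_*})\cdot\big(\Phi_\eps(z)(\nabla_w-\nabla_{w_*})F\big).
\]
Both marginals of $H$ equal $Q_\eps(h)$. Moreover, $2\Delta u+|\nabla u|^2$ is the sum of the values of $2\Delta\ell+|\nabla\ell|^2$ at $w$ and at $w_*$. Hence \eqref{eq:Iprime} gives
\begin{equation}\label{eq:lift}
2\langle I'(h),Q_\eps(h)\rangle=\int_{\R^6}\big(2\nabla u\cdot\nabla H-|\nabla u|^2H\big).
\end{equation}
Introduce the coordinates $X=(w+w_*)/\sqrt2$ and $r\sigma=(w-w_*)/\sqrt2$, with $\sigma\in\mathbb S^2$. Then $F$ is even in $\sigma$, and
\[
|\nabla u|^2=|\nabla_Xu|^2+(\partial_ru)^2+r^{-2}|\nabla_\sigma u|^2,\qquad H=b(r)\Delta_\sigma F,\qquad b(r)=4\alpha_\eps(\sqrt2\,r).
\]
We show that each sphere contributes a nonpositive amount to \eqref{eq:lift}. Fix $X$ and $r>0$. From now on integrals are over $\mathbb S^2$, and we set
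\[
d=\Delta_\sigma u,\qquad n=|\nabla_\sigma u|^2,\qquad N=\int Fn,\qquad
\Gamma=\int\Big(d+\frac n2\Big)\Delta_\sigma F=\int F\Big(d+\frac n2\Big)(d+n).
\]

Let $D$ be one of $\partial_{X_1},\partial_{X_2},\partial_{X_3},\partial_r$, and let $\psi=Du$. Then $DH=b\,\Delta_\sigma(F\psi)+(Db)\Delta_\sigma F$. Integrating by parts on the sphere and completing the square,
\[
\int\big(2\psi\,DH-\psi^2H\big)=-2b\int F|\nabla_\sigma\psi|^2-2(Db)\int F\,\nabla_\sigma\psi\cdot\nabla_\sigma u\le\frac{(Db)^2}{2b}\,N.
\]
Only $D=\partial_r$ has $Db\ne0$, and $r|b'|\le3b$. These four directions therefore contribute at most $\frac92br^{-2}N$. The angular directions contribute
\[
r^{-2}\int\big(2\nabla_\sigma u\cdot\nabla_\sigma H-nH\big)=-2br^{-2}\,\Gamma.
\]
It is thus enough to prove that $\Gamma\ge5N$.

Bochner's formula on $\mathbb S^2$ gives $\frac12\Delta_\sigma n-\nabla_\sigma u\cdot\nabla_\sigma d\ge\frac12d^2+n$. Multiplying by $F$ and integrating, we get
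\[
2\Gamma\ge\int Fd^2+2N.
\]
Since $\sqrt F$ is even, it contains only spherical harmonics of even degree, whose nonzero eigenvalues are at least $6$. Hence $\int(\Delta_\sigma\sqrt F)^2\ge6\int|\nabla_\sigma\sqrt F|^2$, that is,
\[
\int F\Big(d+\frac n2\Big)^2\ge6N.
\]
Finally, $2(d+\frac n2)(d+n)+d^2=3(d+\frac n2)^2+\frac14n^2$, and so
\[
4\Gamma\ge2\Gamma+\int Fd^2+2N\ge3\int F\Big(d+\frac n2\Big)^2+2N\ge20N.\qedhere
\]
\end{proof}

\end{document}
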